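\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\lc}{lc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\D}{\mathbf D}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
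\newtheorem{COR}[TEO]{Corollary}
\newtheorem{LEMMA}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{ES}[TEO]{Example}
\newtheorem{REM}[TEO]{Remark}

\begin{document}

\title{Tilting modules and universal localization of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write an arbitrary ring as $R=F/I$, where $F$ is a free algebra on at least two letters over a field or over $\Z$, and the coefficients of the elements of $I$ generate the unit ideal. We prove that every tilting $R$-module of projective dimension at most one is equivalent to $(S\oplus S/F)\otimes_FR$ for a universal localization $F\subseteq S$. The ring $S/SIS$ is a universal localization of $R$ attached to the tilting module in the sense of Angeleri H\"ugel and Archetti. Unlike this quotient, $S$ determines the tilting module. The same formula yields all silting modules, and it does so only under the stated condition on $I$. By iteration, every tilting module of projective dimension $n$ over any ring is obtained, up to equivalence, from $n$ universal localizations of free algebras. The last result extends to bounded silting complexes.
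\end{abstract}

\maketitle

\section*{Introduction}

Universal localization is one of the main sources of infinitely generated tilting modules. If a universal localization $R\to S$ is injective and $S_R$ has projective dimension at most one, then $S\oplus S/R$ is a tilting module \cite{AS}. Over a hereditary ring this construction gives precisely the minimal tilting modules \cite{AMV2}. It misses many others, for instance Fuchs' divisible module over a commutative domain that is not a Matlis domain.

Angeleri H\"ugel and Archetti \cite[Theorem 2.2]{AA} proved that a universal localization can nevertheless be attached to each tilting module $T$ of projective dimension one. They found an exact sequence $0\to R\to T_0\to T_1\to 0$ with $T_0,T_1\in\Add T$, and a set $\Ucal$ of finitely presented modules of projective dimension one, such that $T_1$ is $\Ucal$-filtered, $\Gen T=\Ucal^\perp$, and the perpendicular category $\Xcal_{T_1}$ is the category of modules over $R_\Ucal$. Marks and \v S\v tov\'\i\v cek \cite{MS} showed conversely that every universal localization comes from a partial silting module. A derived version of their result is given in \cite{AMV3}.

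The localization $R_\Ucal$, however, does not determine $T$. Already over $\mathbb C[x,y]$ there are tilting modules for which every possible choice of $\Ucal$ gives $R_\Ucal=0$ (Example~\ref{ex:plane}). Nor is it enough to allow other ring extensions of $R$: over a ring with $16$ elements there is a tilting class that is not generated by any ring receiving a homomorphism from $R$ (Example~\ref{ex:sixteen}).

We show that nothing is lost if one localizes a free algebra mapping \emph{onto} $R$. Let $k$ be a field or $\Z$, and write $R=F/I$, where $F$ is a free $k$-algebra on at least two letters. Call this presentation \emph{unimodular} if the coefficients of the elements of $I$ generate the unit ideal of $k$. Over a field this only says that $I\ne0$. Every ring has unimodular presentations over $\Z$.

\medskip

\noindent{\bf Theorem~\ref{teo:main}.} \emph{Let $R=F/I$ be a unimodular presentation, and let $T$ be a tilting $R$-module of projective dimension at most one. There are an injective universal localization $F\to S$ and a set $\Ucal$ of finitely presented $R$-modules of projective dimension at most one with the following properties, where $T_0=S/SI$ and $T_1=S/(SI+F)$.
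\begin{enumerate}
\item $S\oplus S/F$ is a tilting $F$-module, and $(S\oplus S/F)\otimes_FR=T_0\oplus T_1$ is a tilting $R$-module equivalent to $T$.
\item The sequence $0\to R\to T_0\to T_1\to0$ is exact, $T_0,T_1\in\Add T$, the module $T_1$ is $\Ucal$-filtered, and $\Gen T=\Ucal^\perp$.
\item $R_\Ucal=S/SIS$ and $\Xcal_{T_1}=\Mod R_\Ucal$.
\end{enumerate}}

\medskip

Statements (2) and (3) contain the theorem of \cite{AA}. The tilting module and the localization of $R$ now appear as two quotients of the same ring $S$, by the left ideal and by the two-sided ideal generated by $I$. One can choose $S$ so that the inclusion order of tilting classes is reflected exactly by homomorphisms between the localizations (Corollary~\ref{cor:order}).

The construction also produces all silting modules, and the hypothesis on the presentation is the right one.

\medskip

\noindent{\bf Theorem~\ref{teo:sharp}.} \emph{A presentation $R=F/I$ is unimodular if and only if every silting class in $\Mod R$ has the form $\Gen(S/SI)$ for a universal localization $F\to S$. If $k$ is a field, the same holds with tilting classes in place of silting classes.}

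\medskip

Finally, we remove the restriction on the projective dimension. The following is the case of modules in a result on bounded silting complexes.

\medskip

\noindent{\bf Theorem~\ref{teo:higher}.} \emph{Over any ring $R$, every tilting module of projective dimension at most $n$ is equivalent to
$$(S_n\oplus S_n/F_n)\otimes_{F_n}\cdots\otimes_{F_2}(S_1\oplus S_1/F_1)\otimes_{F_1}R,$$
where each $F_j\to S_j$ is an injective universal localization of a free algebra. The partial products $T^{(0)}=R,T^{(1)},\dots,T^{(n)}$ are tilting $R$-modules, and $F_j$ acts on $T^{(j-1)}$ through an arbitrarily chosen unimodular presentation of $\End_R(T^{(j-1)})$.}

\medskip

The main step is Proposition~\ref{prop:lift}. It lifts all matrices over $R$ at once to matrices over $F$ whose cokernels are pairwise $\Hom$-orthogonal and have only scalar endomorphisms. Its proof uses non-overlapping leading words, as in Bergman's diamond lemma \cite{Be}. The passage from such a family to a tilting module by universal extensions follows known lines, see \cite{GL,Sc2} and \cite[Corollary 4.13]{AS}. Our modules $S/SI$ were suggested by Fuchs' divisible module \cite[\S VII.1]{FS} and its generalization to commutative rings \cite{H}. For higher projective dimension we use the idea, found for example in \cite{FMT}, of reaching a tilting t-structure by $n$ successive tilts. The finite type theorems of \cite{BH,BS,MS,MV} are used throughout.

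\section{Preliminaries}

\subsection*{I. Notation} Rings have a unit, and modules are right modules unless stated otherwise. For a class $\Ccal\subseteq\Mod R$ we put
$$\Ccal^o=\{M\mid\Hom_R(\Ccal,M)=0\},\qquad \Ccal^\perp=\{M\mid\Ext^i_R(\Ccal,M)=0\text{ for all }i>0\},$$
and $\Xcal_\Ccal=\Ccal^o\cap\Ccal^\perp$. The class ${}^\perp\Ccal$ is defined dually. We write $\Add\Ccal$ (or $\add\Ccal$) for the summands of (finite) direct sums of objects in $\Ccal$, and $\Gen\Ccal$ for the quotients of such sums.

A module $M$ is \emph{$\Ccal$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts at $0$ and has its consecutive factors in $\Ccal$. Then $\Ccal^o\subseteq M^o$ by transfinite induction, and $\Ccal^\perp\subseteq M^\perp$ by Eklof's lemma \cite[3.1.2]{GT}.

All matrices have at least one row and one column. An $r\times s$ matrix $\alpha$ over $R$ is viewed as a map $R^s\to R^r$, so that $\Hom_R(\alpha,M)$ is the map $M^r\to M^s$, $v\mapsto v\alpha$. For a set $\Sigma$ of maps between projective modules let
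$$\Dcal_\Sigma=\{M\mid\Hom_R(\sigma,M)\text{ is surjective for all }\sigma\in\Sigma\}.$$
The class $\Dcal_\sigma$ contains all injective modules if and only if $\sigma$ is injective, and in that case $\Dcal_\sigma=(\Coker\sigma)^\perp$.

\subsection*{II. Universal localization} Let $\Sigma$ be a set of maps between finitely generated projective modules. The \emph{universal localization} $R\to R_\Sigma$ is the initial ring homomorphism making all maps in $\Sigma$ invertible \cite[Chapter 4]{Sc}. It is a ring epimorphism. Restriction identifies $\Mod R_\Sigma$ with the full subcategory of those $M\in\Mod R$ for which all $\Hom_R(\sigma,M)$ are bijective. The map $R\to R_\Sigma$ is the reflection of $R$ in this subcategory: every map from $R$ to an $R_\Sigma$-module extends uniquely to $R_\Sigma$.

If the maps in $\Sigma$ are injective and $\Ucal$ is the set of their cokernels, we write $R_\Ucal=R_\Sigma$. Then $\Mod R_\Ucal=\Xcal_\Ucal$, see \cite[Proposition 1.7]{AA}.

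\subsection*{III. Tilting and silting modules} A module $T$ is \emph{$n$-tilting} if it has projective dimension at most $n$, if $T^{(J)}\in T^\perp$ for all sets $J$, and if there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with all $T_i\in\Add T$. Two tilting modules are \emph{equivalent} if they have the same \emph{tilting class} $T^\perp$. They then have the same additive closure $\Add T=T^\perp\cap{}^\perp(T^\perp)$. A module $T$ is $1$-tilting if and only if $\Gen T=T^\perp$.

Following \cite{AMV1}, a module $T$ is \emph{silting} if $\Gen T=\Dcal_\omega$ for some projective presentation $\omega$ of $T$. Then $\Gen T$ is its \emph{silting class}, and silting modules with the same class are called equivalent. By the last sentence of Part I, the $1$-tilting modules are exactly the silting modules whose class contains all injective modules.

\begin{TEO}[{\cite{BH}, \cite[Theorem 6.3]{MS}}]\label{teo:finite}
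The silting classes are exactly the classes $\Dcal_\Sigma$, where $\Sigma$ is a set of maps between finitely generated projective modules. Such a class is the class of a $1$-tilting module if and only if all maps in $\Sigma$ are injective.
\end{TEO}

Here $\Sigma$ can be taken to consist of matrices. Indeed, $\Dcal_\sigma$ does not change if we add to $\sigma$ an identity map $Q\to Q$ or a map $0\to Q$ with $Q$ projective.

\subsection*{IV. Silting complexes} Let $\D(R)$ be the derived category, and let $\D^{\le m}$ consist of the complexes with no cohomology in degrees $>m$. For $\Ccal\subseteq\D(R)$ we denote by $\thick\Ccal$ the thick subcategory it generates, and we put
$$\Ccal^{\perp_{>0}}=\{M\in\D(R)\mid\Hom(\Ccal,M[i])=0\text{ for all }i>0\}.$$
The compact objects of $\D(R)$ are those of $\thick R$.

A bounded complex $P$ of projective modules is \emph{silting} if $\Add P\subseteq P^{\perp_{>0}}$ and $\thick(\Add P)$ contains all projective modules. It is \emph{good} if moreover $R\in\thick P$. Silting complexes with the same class $P^{\perp_{>0}}$ are \emph{equivalent}. If a silting complex $P$ lies in degrees $-n,\dots,0$, then
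\begin{equation}\label{eq:intermediate}
\D^{\le-n}\subseteq P^{\perp_{>0}}\subseteq\D^{\le0}.
\end{equation}
A module is $n$-tilting if and only if it has a projective resolution of length at most $n$ which is a silting complex. For these facts see \cite{W}, \cite[Section 4]{AMV1} and \cite[Section 2]{MV}.

\begin{TEO}[{\cite[Theorem 3.6]{MV}}]\label{teo:MV}
For every silting complex $P$ there is a set $\Ccal$ of compact objects with $P^{\perp_{>0}}=\Ccal^{\perp_{>0}}$.
\end{TEO}

We also need the co-t-structure on $\thick P$, in the following form. As usual, $\mathcal A*\mathcal B$ consists of the objects $C$ which fit into a triangle $A\to C\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal B$.

\begin{LEMMA}[{\cite[Proposition 2.8]{IY}}]\label{lem:IY}
Suppose that $P\in P^{\perp_{>0}}$ and $C\in\thick P$. If $\Hom(C,P[i])=0$ for all $i\ge2$, then for some $t\ge1$
$$C\in\add P[-t]*\dots*\add P[-1]*\add P*\add P[1].$$
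\end{LEMMA}

\section{Tilting modules over free algebras}

From now on, $k$ denotes a field or the ring $\Z$. In this section we construct the localizations that will be used later. We begin with a criterion valid for any $k$-algebra $F$.

\begin{DEF}
A set $\Vcal$ of finitely presented $F$-modules of projective dimension at most one is \emph{orthogonal} if the following hold for all $V,V'\in\Vcal$.
\begin{enumerate}
\item $\Hom_F(V,F)=0$, the map $k\to\End_F(V)$ is bijective, and $\Hom_F(V,V')=0$ for $V\ne V'$.
\item The $k$-modules $\Ext^1_F(V,F)$ and $\Ext^1_F(V,V')$ are free.
\end{enumerate}
\end{DEF}

Every subset of an orthogonal set is orthogonal.

\begin{PROP}\label{prop:orth}
Let $\Vcal$ be an orthogonal set, and let $S=F_\Vcal$. Then $F\to S$ is injective, $S/F$ is $\Vcal$-filtered, and $\Xcal_{S/F}=\Xcal_\Vcal$. Moreover, $S\oplus S/F$ is a $1$-tilting module with tilting class $\Gen S=\Vcal^\perp$.
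\end{PROP}

\begin{proof}
For $V\in\Vcal$, the functors $\Hom_F(V,-)$ and $\Ext^1_F(V,-)$ commute with direct sums and direct limits, and $\Ext^2_F(V,-)=0$. We construct a chain $F=M_0\subseteq M_1\subseteq\cdots$ such that $\Hom_F(V,M_t)=0$ and $\Ext^1_F(V,M_t)$ is $k$-free for all $V\in\Vcal$.

Given $M_t$, choose a basis $B_V$ of $\Ext^1_F(V,M_t)$ for each $V$. Form the extension
$$0\to M_t\to M_{t+1}\to N_t=\bigoplus_{V\in\Vcal}V^{(B_V)}\to0$$
whose restriction to the summand indexed by $b\in B_V$ has class $b$. We have $\Hom_F(V,N_t)=k^{(B_V)}$, so the connecting map $\Hom_F(V,N_t)\to\Ext^1_F(V,M_t)$ is bijective. Hence $\Hom_F(V,M_{t+1})=0$, the map $\Ext^1_F(V,M_t)\to\Ext^1_F(V,M_{t+1})$ is zero, and $\Ext^1_F(V,M_{t+1})\cong\Ext^1_F(V,N_t)$ is free.

It follows that $M=\bigcup_tM_t$ lies in $\Xcal_\Vcal$. Since $M/F$ is $\Vcal$-filtered, $\Xcal_\Vcal\subseteq\Xcal_{M/F}$. So $F\to M$ is a reflection of $F$ in $\Xcal_\Vcal$, and we may identify it with $F\to S$. Conversely, if $N\in\Xcal_{S/F}$, then $N\cong\Hom_F(S,N)$ is an $S$-module. This proves the first assertions.

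Put $L=S\oplus S/F$. As $L$ is filtered by $F$ and modules from $\Vcal$, we have $\Vcal^\perp\subseteq L^\perp$. If $N\in L^\perp$, then every map $F\to N$ extends to $S$, so $N\in\Gen S=\Gen L$. Finally, $\Vcal^\perp$ contains $S$ and is closed under direct sums and quotients, so $\Gen S\subseteq\Vcal^\perp$. Thus $L^\perp=\Gen L=\Vcal^\perp$.
\end{proof}

\begin{DEF}
A \emph{presentation} of a $k$-algebra $R$ is an identification $R=F/I$, where $F=k\langle X\rangle$ is the free algebra on a set $X$ with at least two elements. It is \emph{unimodular} if $I\not\subseteq\mathfrak mF$ for every maximal ideal $\mathfrak m$ of $k$.
\end{DEF}

Any presentation becomes unimodular after adding one letter that is sent to zero. In particular, every ring has a unimodular presentation over $\Z$.

We fix a well-order on $X$ and two distinct letters $x,y\in X$. Words are ordered first by their length $|u|$ and then lexicographically. This is a well-order compatible with multiplication. The \emph{leading word} of $0\ne f\in F$ is the largest word occurring in $f$. Its coefficient is denoted by $\lc(f)$, and $f$ is \emph{monic} if $\lc(f)=1$.

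\begin{LEMMA}\label{lem:monic}
If $R=F/I$ is unimodular, then $I$ contains a monic element.
\end{LEMMA}

\begin{proof}
This is clear over a field, so let $k=\Z$. If $f,f'\in I$ have leading words $a,a'$, then $fa'$ and $af'$ have the same leading word. Hence the leading coefficients of the elements of $I$, together with $0$, form an ideal of $\Z$. It suffices to find, for each prime $p$, an element of $I$ whose leading coefficient is prime to $p$.

Choose $f\in I\setminus pF$ such that the $p$-adic valuation of $\lc(f)$ is minimal, and suppose that this valuation is positive. Let $b$ be the largest word whose coefficient in $f$ is prime to $p$. Write $f=p^eg+h$, where $h$ collects the terms with words $\le b$, and where $e\ge1$ and $g\notin pF$. All words occurring in $g$ are larger than $b$.

Take $N$ greater than the degree of $f$, and put $u=x^Ny^N$. If a word $a$ occurs in $g$, then $aub\ne bua$. This is obvious for $|a|=|b|$. For $|a|>|b|$, the letter in position $|b|+N+1$ is $x$ in $aub$ and $y$ in $bua$. Now consider
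$$f'=guf-fug=guh-hug\in I.$$
The leading words of $guh$ and $hug$ differ, so $\lc(f')=\pm\lc(g)\lc(h)$. This has smaller valuation than $\lc(f)=p^e\lc(g)$. The same argument applied to the nonzero residues of $g$ and $h$ modulo $p$ shows that $f'\notin pF$. This contradicts the choice of $f$.
\end{proof}

The next proof uses the following fact, which is checked by transfinite induction.

\smallskip

\noindent$(\dagger)$ \emph{In a free $k$-module with a well-ordered basis, consider a family of elements with pairwise distinct leading basis vectors and invertible leading coefficients. This family and the remaining basis vectors form a basis. Modulo the span of the family, each basis vector $m$ is a combination of remaining basis vectors $\le m$.}

\begin{PROP}\label{prop:lift}
Let $R=F/I$ be a unimodular presentation. One can assign to every matrix $\alpha$ over $R$ an injective matrix $\hat\alpha$ over $F$, which reduces to $\alpha$ modulo $I$, in such a way that the modules $V_\alpha=\Coker\hat\alpha$ are pairwise distinct and form an orthogonal set.
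\end{PROP}

\begin{proof}
\emph{Step 1: non-overlapping words.} By Lemma~\ref{lem:monic} there is a monic $f\in I$. Let $g$ be its leading word, and put $N=|g|+3$. For $(z,t)\in X\times\N$, the element
$$f_{z,t}=x^Ny\,f\,zx(yx)^ty^N\in I$$
is monic with leading word $w_{z,t}=x^Nygzx(yx)^ty^N$. These words are pairwise distinct. In each of them, $x^N$ occurs only at the beginning, and $y^N$ occurs only at the end. Consequently, any two of them, say $w$ and $w'$, not necessarily distinct, satisfy:
\begin{equation}\label{eq:code}
\text{if a nonempty word $u$ is a prefix of $w$ and a suffix of $w'$, then $w=u=w'$.}
\end{equation}
Indeed, $u$ ends with $y$, so it begins with $x^N$, and therefore $u=w'$. Then $u$ ends with $y^N$, and therefore $u=w$. In particular, none of our words is a prefix or a suffix of a different one.

\smallskip

\emph{Step 2: the lifts.} For each $r\times s$ matrix $\alpha$ over $R$ choose a preimage $\alpha'$ over $F$, and an integer $d$ bounding the lengths of the words in $\alpha'$. The \emph{type} of $\alpha$ is the triple $(r,s,d)$ if $k$ is a field, and it is $\alpha$ itself if $k=\Z$. In both cases there are at most $|X\times\N|$ types. So we can assign to the types pairwise disjoint subsets of $X\times\N$ of the form $\{z\}\times J$ with $J$ infinite.

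For each type choose an $r\times s$ matrix $G$ whose entries are distinct elements $f_{z,t}$, with $(z,t)$ in the assigned subset and $t>d$. We arrange them so that $t$ decreases along each row and down each column. Set
$$\hat\alpha=G+\alpha',$$
where $G$ belongs to the type of $\alpha$. This is a lift of $\alpha$. Its entries are monic, and their leading words are those of $G$, which have length greater than $d$.

\smallskip

\emph{Step 3: a basis of $V_\beta$.} Let $\beta$ be an $r'\times s'$ matrix, and let $w'_{ij}$ be the leading words of $\hat\beta$. The free module $F^{r'}$ has the $k$-basis of monomials $e_iu$, where $u$ is a word. We order them first by $u$ and then by $i$. The element $\hat\beta(e_ju)$ has leading term $e_1w'_{1j}u$, and by \eqref{eq:code} these terms are pairwise distinct.

Call $e_iu$ \emph{reduced} unless $i=1$ and some $w'_{1j}$ is a prefix of $u$. By $(\dagger)$, the map $\hat\beta$ is injective and the reduced monomials form a basis of $V_\beta$. Moreover, any monomial $e_iu$ is, in $V_\beta$, a combination of reduced monomials whose words are $\le u$.

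\smallskip

\emph{Step 4: orthogonality.} Let $\alpha$ be an $r\times s$ matrix, and let $w_{ab}$ be the leading words of $\hat\alpha$. Then $\Hom_F(V_\alpha,V_\beta)$ and $\Ext^1_F(V_\alpha,V_\beta)$ are the kernel and the cokernel of
$$\partial\colon V_\beta^{\,r}\to V_\beta^{\,s},\qquad v\mapsto v\hat\alpha.$$
Denote by $[a,i,u]$ the row having the reduced monomial $e_iu$ in position $a$ and zeros elsewhere. Such rows form bases of $V_\beta^{\,r}$ and of $V_\beta^{\,s}$. We order them first by $u$, then by $i$, then by $a$.

Recall that $w_{a1}>w_{ab}$ for $b>1$. So, whenever $e_iuw_{a1}$ is reduced, Step 3 shows that
\begin{equation}\label{eq:lead}
\partial[a,i,u]\ \text{ has leading term }\ [1,i,uw_{a1}].
\end{equation}
By \eqref{eq:code}, these leading terms are pairwise distinct.

Suppose that $e_iu$ is reduced and $e_iuw_{a1}$ is not. Then $i=1$, and $w'_{1j}=uu'$ for some $j$ and some nonempty prefix $u'$ of $w_{a1}$. By \eqref{eq:code}, $u$ is the empty word $1$ and $w'_{1j}=w_{a1}$. Hence $\alpha$ and $\beta$ have the same type, and $a=j=1$.

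If $\alpha$ and $\beta$ have different types, then \eqref{eq:lead} thus holds for all basis vectors. By $(\dagger)$, the map $\partial$ is injective with free cokernel.

If they have the same type, then $[1,1,1]$ is the only exception. Replace this basis vector by $\iota=(e_1,\dots,e_r)=\sum_a[a,a,1]$. The entries of $\partial\iota$ are the classes of the columns of $\hat\alpha$, hence also of the columns of $\hat\alpha-\hat\beta=\alpha'-\beta'$. The latter columns only involve words of length at most $d$, so their monomials are reduced. There are two cases.
\begin{itemize}
\item If $\alpha=\beta$, then $\partial\iota=0$, and $\iota$ represents the identity of $V_\alpha$. By $(\dagger)$, the kernel of $\partial$ is $k\iota\cong k$ and the cokernel is free.
\item If $\alpha\ne\beta$, then $k$ is a field and $\partial\iota\ne0$. The leading term of $\partial\iota$ has a word of length at most $d$, so it differs from all the leading terms in \eqref{eq:lead}. Hence $\partial$ is injective, and its cokernel is a vector space.
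\end{itemize}

Finally, the same calculation applies with $F$ in place of $V_\beta$. All monomials are then reduced and there is no exception. So $\Hom_F(V_\alpha,F)=0$, and $\Ext^1_F(V_\alpha,F)$ is free.
\end{proof}

For every unimodular presentation we fix such a system of lifts. Given a set $\Sigma$ of matrices over $R$, we write
$$\Vcal_\Sigma=\{V_\alpha\mid\alpha\in\Sigma\},\qquad S(\Sigma)=F_{\Vcal_\Sigma},\qquad L(\Sigma)=S(\Sigma)\oplus S(\Sigma)/F.$$
By Proposition~\ref{prop:orth}, $L(\Sigma)$ is a $1$-tilting $F$-module.

\section{Tilting modules of projective dimension one}

We now reduce the modules $L(\Sigma)$ modulo $I$. Throughout, $\Mod R$ is identified with the category of $F$-modules annihilated by $I$. The first assertion of the next lemma is an instance of Breaz's ascent criterion \cite{Br}.

\begin{LEMMA}\label{lem:reduce}
Let $R=F/I$, and let $L$ be a $1$-tilting $F$-module. Then $L\otimes_FR$ is a silting $R$-module with silting class $\Gen L\cap\Mod R$. If $L=S\oplus S/F$ for a ring extension $F\subseteq S$, then $L\otimes_FR$ is $1$-tilting if and only if $SI\cap F=I$.
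\end{LEMMA}

\begin{proof}
Let $\omega$ be a projective resolution of $L$ of length one. Then $\omega\otimes_FR$ is a projective presentation of $L\otimes_FR=L/LI$, and
$$\Dcal_{\omega\otimes_FR}=L^\perp\cap\Mod R=\Gen L\cap\Mod R=\Gen(L/LI).$$
Now let $L=S\oplus S/F$. The equality $SI\cap F=I$ says that $R\to S/SI$ is injective. If so, $S/SI$ generates all injective $R$-modules. Conversely, suppose that the injective envelope $W$ of $R$ lies in the silting class, hence in $L^\perp$. The map $F\to R\subseteq W$ then extends to $S$, and the extension factors through $S/SI$. So $R\to S/SI$ is injective.
\end{proof}

\begin{PROP}\label{prop:reduce}
Let $R=F/I$ be a unimodular presentation, and let $\Sigma$ be a set of matrices over $R$. Put $S=S(\Sigma)$, $T_0=S/SI$ and $T_1=S/(SI+F)$.
\begin{enumerate}
\item $L(\Sigma)\otimes_FR=T_0\oplus T_1$ is a silting module with silting class
$$\Gen T_0=\Gen S\cap\Mod R=\Dcal_\Sigma.$$
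\item $S/SIS$ is the universal localization $R_\Sigma$.
\item Suppose that all $\alpha\in\Sigma$ are injective, and let $\Ucal$ be the set of their cokernels. Then $T_0\oplus T_1$ is $1$-tilting with class $\Ucal^\perp$, the sequence $0\to R\to T_0\to T_1\to0$ is exact, $T_1$ is $\Ucal$-filtered, and $\Xcal_{T_1}=\Xcal_\Ucal$.
\end{enumerate}
\end{PROP}

\begin{proof}
(1) For an $R$-module $M$ we have $\Hom_F(\hat\alpha,M)=\Hom_R(\alpha,M)$. Therefore $\Vcal_\Sigma^\perp\cap\Mod R=\Dcal_\Sigma$. Now apply Proposition~\ref{prop:orth} and Lemma~\ref{lem:reduce}.

(2) Both rings are initial among the rings under $F$ in which $I$ vanishes and all $\hat\alpha$ with $\alpha\in\Sigma$ become invertible.

(3) The class $\Dcal_\Sigma=\Ucal^\perp$ contains the injective modules, so $T_0\oplus T_1$ is $1$-tilting. For $\alpha\in\Sigma$ we have $\Tor_1^F(V_\alpha,R)=\Ker\alpha=0$ and $V_\alpha\otimes_FR=\Coker\alpha$. By transfinite induction, $\Tor_1^F(-,R)$ vanishes on all $\Vcal_\Sigma$-filtered modules. Hence $-\otimes_FR$ keeps the sequence $0\to F\to S\to S/F\to0$ exact, and it takes a $\Vcal_\Sigma$-filtration of $S/F$ to a $\Ucal$-filtration of $T_1$. It also takes a projective resolution of $S/F$ of length one to a projective resolution of $T_1$. Using Proposition~\ref{prop:orth}, we get
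\[\Xcal_{T_1}=\Xcal_{S/F}\cap\Mod R=\Xcal_{\Vcal_\Sigma}\cap\Mod R=\Xcal_\Ucal.\qedhere\]
\end{proof}

\begin{TEO}\label{teo:main}
Let $R=F/I$ be a unimodular presentation, and let $T$ be a $1$-tilting $R$-module. There are an injective universal localization $F\to S$ and a set $\Ucal$ of finitely presented $R$-modules of projective dimension at most one with the following properties, where $T_0=S/SI$ and $T_1=S/(SI+F)$.
\begin{enumerate}
\item $S\oplus S/F$ is a $1$-tilting $F$-module, and $(S\oplus S/F)\otimes_FR=T_0\oplus T_1$ is a $1$-tilting $R$-module equivalent to $T$.
\item The sequence $0\to R\to T_0\to T_1\to0$ is exact, $T_0,T_1\in\Add T$, the module $T_1$ is $\Ucal$-filtered, and $\Gen T=\Ucal^\perp$.
\item $R_\Ucal=S/SIS$ and $\Xcal_{T_1}=\Mod R_\Ucal$.
\end{enumerate}
\end{TEO}

\begin{proof}
By Theorem~\ref{teo:finite} there is a set $\Sigma$ of injective matrices with $\Gen T=\Dcal_\Sigma$. Take $S=S(\Sigma)$, and apply Propositions~\ref{prop:orth} and~\ref{prop:reduce}. The modules $T_0$ and $T_1$ lie in $\Add T$ because $T_0\oplus T_1$ is equivalent to $T$.
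\end{proof}

Together with Lemma~\ref{lem:reduce}, this describes all $1$-tilting $R$-modules up to equivalence. They are the modules $S/SI\oplus S/(SI+F)$, where $F\subseteq S$ runs through the universal localizations such that $S\oplus S/F$ is $1$-tilting and $SI\cap F=I$.

Once the lifts are fixed, there is a canonical choice of $S$. For a silting module $T$, let $\Sigma_T$ be the set of all matrices $\alpha$ with $\Gen T\subseteq\Dcal_\alpha$, and put $S_T=S(\Sigma_T)$.

\begin{COR}\label{cor:order}
Let $R=F/I$ be a unimodular presentation. Every silting $R$-module $T$ is equivalent to $(S_T\oplus S_T/F)\otimes_FR$. If $T'$ is another silting module, then $\Gen T'\subseteq\Gen T$ if and only if $F\to S_{T'}$ factors through a ring homomorphism $S_T\to S_{T'}$. In particular, $T$ and $T'$ are equivalent if and only if $S_T$ and $S_{T'}$ are isomorphic as rings under $F$.
\end{COR}

\begin{proof}
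We have $\Gen T=\Dcal_{\Sigma_T}$ by Theorem~\ref{teo:finite}, so Proposition~\ref{prop:reduce}(1) gives the first assertion. If $\Gen T'\subseteq\Gen T$, then $\Sigma_T\subseteq\Sigma_{T'}$, and the universal property provides the homomorphism. Conversely, such a homomorphism makes $S_{T'}$ an $S_T$-module. Then $\Gen S_{T'}\subseteq\Gen S_T$ in $\Mod F$, and we intersect with $\Mod R$.
\end{proof}

Our next aim is to see that unimodularity is necessary. The obstruction comes from the free algebra itself.

\begin{LEMMA}\label{lem:free}
Let $k$ be a field and $F=k\langle X\rangle$ with $|X|\ge2$. There is a $1$-tilting $F$-module whose tilting class is not of the form $\Gen S$ for any universal localization $F\to S$.
\end{LEMMA}

\begin{proof}
Recall that submodules of free $F$-modules are free \cite{C}, so $F$ is hereditary. Let $B=F/(xF+yF)$. For any module $M$, the groups $\Hom_F(B,M)$ and $\Ext^1_F(B,M)$ are the kernel and the cokernel of
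$$M\to M^2,\qquad v\mapsto(vx,vy).$$
The modules $B$ and $F/xF$ have bases consisting of words. Inspecting them gives $\End_F(B)=k$ and $\Hom_F(B,F/xF)=0$.

We claim that $\Ext^1_F(B,W)\ne0$ for every nonzero finitely presented module $W$. For finite-dimensional $W$ this follows by counting dimensions. As $\Ext^1_F(B,-)$ is right exact, it is enough to find a nonzero finite-dimensional quotient of $W$ in general. Choose generators $e_1,\dots,e_r$ and finitely many defining relations. Let $W_0$ be the span of the elements $e_iu$, where $u$ runs through the empty word and the prefixes of the words occurring in the relations. Choose a linear projection $\pi\colon W\to W_0$, and make $W_0$ an $F$-module by $v*z=\pi(vz)$ for $z\in X$. Then $e_i*u=e_iu$ for all the words $u$ above. So the relations hold in $W_0$, and $e_i\mapsto e_i$ defines a nonzero homomorphism $W\to W_0$. This proves the claim.

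Let $\Scal$ be a set of representatives of the finitely presented modules in $B^o$. It contains $F$. By Theorem~\ref{teo:finite}, $\Tcal=\Scal^\perp$ is the class of a $1$-tilting module. We have $\Tcal\neq\Mod F$, since $F/xF\in\Scal$ is not projective. Every module in ${}^\perp\Tcal$ is a summand of an $\Scal$-filtered module \cite[3.2.4]{GT}. Since $B$ is finitely generated, it follows that
\begin{equation}\label{eq:B}
{}^\perp\Tcal\subseteq B^o.
\end{equation}

Suppose that $\Tcal=\Gen S$, where $S$ is the universal localization at a set $\Sigma$. For $\sigma\in\Sigma$ we have $\Tcal\subseteq\Dcal_\sigma$. So $\sigma$ is injective and $\Coker\sigma\in{}^\perp\Tcal$. Since $S\ne F$, one of these cokernels, say $W$, is nonzero. By the claim there is a non-split extension
$$0\to W\to E\to B\to0.$$
From $W\in B^o$ and $\End_F(B)=k$ we get $E\in B^o$, so $\Tcal\subseteq E^\perp$. For every $S$-module $M$, the exact sequence
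$$0=\Hom_F(W,M)\to\Ext^1_F(B,M)\to\Ext^1_F(E,M)=0$$
shows that $M\in B^\perp$. As $B^\perp$ is closed under quotients, $\Tcal=\Gen S\subseteq B^\perp$. Thus $B\in{}^\perp\Tcal$, which contradicts \eqref{eq:B}.
\end{proof}

\begin{TEO}\label{teo:sharp}
For a presentation $R=F/I$ the following are equivalent.
\begin{enumerate}
\item The presentation is unimodular.
\item Every silting class in $\Mod R$ has the form $\Gen(S/SI)$ for a universal localization $F\to S$.
\end{enumerate}
If $k$ is a field, they are also equivalent to:
\begin{enumerate}
\item[(3)] The class of every $1$-tilting $R$-module has this form.
\end{enumerate}
\end{TEO}

\begin{proof}
(1)$\Rightarrow$(2) follows from Corollary~\ref{cor:order}, and (2)$\Rightarrow$(3) is clear. Over a field, (3)$\Rightarrow$(1) is Lemma~\ref{lem:free}.

It remains to prove (2)$\Rightarrow$(1) for $k=\Z$. Suppose that $I\subseteq pF$ for a prime $p$. Then $\bar F=F/pF$ is a quotient of $R$, and it is a free algebra over a field. Let $\Tcal\subseteq\Mod\bar F$ be the class from Lemma~\ref{lem:free}. It is defined by a set of matrices over $\bar F$, which we lift to a set $\Sigma$ of matrices over $R$. By Theorem~\ref{teo:finite} and (2), we have $\Dcal_\Sigma=\Gen(S/SI)$ for a universal localization $F\to S$. Then
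$$\Tcal=\Dcal_\Sigma\cap\Mod\bar F=\Gen(S/pS).$$
Since $S/pS$ is a universal localization of $\bar F$, this is a contradiction.
\end{proof}

The following examples explain why we localize $F$ rather than $R$.

\begin{ES}\label{ex:plane}
Let $R=\mathbb C[x,y]$. The injective matrix $\alpha=\binom xy$ defines the tilting class $\Tcal=\{M\mid M=Mx+My\}$. Let $\Ucal$ be any set of finitely presented modules of projective dimension at most one with $\Ucal^\perp=\Tcal$. We show that $R_\Ucal=0$.

Choose $0\ne U\in\Ucal$. Finitely generated projective $R$-modules are free, so there is an exact sequence $0\to R^s\xrightarrow{\sigma}R^r\to U\to0$. If $r=s$, then $\det\sigma$ is not a unit, so it vanishes at a point other than the origin. The residue field of this point lies in $\Tcal$ but not in $U^\perp$, which is impossible. Hence $r>s$. The ring $R_\Ucal$ is commutative, being the target of a ring epimorphism from a commutative ring, and $\sigma$ is invertible over it. So $R_\Ucal=0$.

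On the other hand, we have $\Tcal=\Gen(S/SI)$, where $I=(xy-yx)$ and $S$ arises from $\mathbb C\langle x,y\rangle$ by inverting the single matrix $\hat\alpha$.
\end{ES}

\begin{ES}\label{ex:sixteen}
Let
$$R=\begin{pmatrix}\Z/4&\Z/2\\0&\Z/2\end{pmatrix},$$
with diagonal idempotents $e_1,e_2$ and nonzero element $\varepsilon\in e_1Re_2$. Left multiplication by $\varepsilon$ is an injective map $e_2R\to e_1R$. It defines the tilting class $\Tcal$ of all $M$ such that $\cdot\,\varepsilon\colon Me_1\to Me_2$ is surjective. There is no ring homomorphism $R\to A$ with $\Gen(A_R)=\Tcal$.

Indeed, $A\in\Tcal$ gives $e_2=b\varepsilon$ for some $b\in Ae_1$. Right multiplication by $b$ is then an additive section of $Ae_1\to Ae_2$. Hence $Me_1\to Me_2$ splits as a map of abelian groups for every $M\in\Add(A_R)$. The projective module $e_1R$ lies in $\Tcal=\Gen(A_R)$, so it lies in $\Add(A_R)$. But for $M=e_1R$ the map in question is $\Z/4\to\Z/2$, which does not split.
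\end{ES}

\section{Tilting modules of higher projective dimension}

Let $R$ be a $k$-algebra, which is no restriction if $k=\Z$. We shall apply Proposition~\ref{prop:reduce} to endomorphism rings of silting complexes.

Let $P$ be a good silting complex, and put $\Ycal=P^{\perp_{>0}}$ and $E=\End_{\D(R)}(P)$. For $M\in\D(R)$ the group $\Hom(P,M)$ is a right $E$-module. An $r\times s$ matrix over $E$ is the same as a morphism $P^{\oplus s}\to P^{\oplus r}$.

\begin{LEMMA}\label{lem:matrix}
Let $C$ be a compact object with $\Hom(C,P[i])=0$ for all $i\ge2$. There are an $r\times s$ matrix $\alpha_C$ over $E$ and an exact sequence
$$\Hom(P,M)^r\xrightarrow{\ \cdot\,\alpha_C\ }\Hom(P,M)^s\to\Hom(C,M[1])\to0,$$
natural in $M\in\Ycal$.
\end{LEMMA}

\begin{proof}
Since $P$ is good, $C\in\thick P$. Lemma~\ref{lem:IY} gives triangles
$$A\to C'\to C\to A[1],\qquad C''\to C'\to B\to C''[1],$$
where $A,B\in\add P$ and $C''\in\add P[-t]*\dots*\add P[-1]$. For $M\in\Ycal$ we have $\Hom(C'',M)=0$ and $\Hom(C',M[1])=0$. So $\Hom(B,M)\to\Hom(C',M)$ is surjective, and $\Hom(C,M[1])$ is the cokernel of $\Hom(C',M)\to\Hom(A,M)$. It is therefore the cokernel of $\Hom(\alpha,M)$, where $\alpha$ is the composite $A\to C'\to B$.

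This cokernel does not change if we add to $\alpha$ an identity map $Q\to Q$ or a map $0\to Q$ with $Q\in\add P$. Hence we may assume that $A=P^{\oplus s}$ and $B=P^{\oplus r}$ with $r,s\ge1$.
\end{proof}

Now take any unimodular presentation $E=F/I$. For each letter of $F$ choose a chain map $P\to P$ representing its image in $E$. Since $F$ is free, this makes $P$ a complex of $F$-$R$-bimodules. If $L$ is an $F$-module with a projective resolution $0\to Q_1\to Q_0\to L\to0$, we represent $L\Lotimes_FP$ by the cone of $Q_1\otimes_FP\to Q_0\otimes_FP$. This is again a bounded complex of projective $R$-modules.

\begin{PROP}\label{prop:step}
Let $\Ccal$ be a set of compact objects such that $\Hom(C,M[i])=0$ for all $C\in\Ccal$, $M\in\Ycal$ and $i\ge2$. Put $\Sigma=\{\alpha_C\mid C\in\Ccal\}$. Then $P'=L(\Sigma)\Lotimes_FP$ is a good silting complex, and $(P')^{\perp_{>0}}$ is the class
$$\Ycal'=\{M\in\Ycal\mid\Hom(C,M[1])=0\text{ for all }C\in\Ccal\}.$$
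\end{PROP}

\begin{proof}
Write $L=L(\Sigma)=S\oplus S/F$. By construction we have a triangle
\begin{equation}\label{eq:cone}
Q_1\otimes_FP\to Q_0\otimes_FP\to P'\to(Q_1\otimes_FP)[1].
\end{equation}

We first compute $(P')^{\perp_{>0}}$. For $M\in\D(R)$ let $H^i=\Hom(P,M[i])$, viewed as an $F$-module through $E$. For a projective $F$-module $Q$ we have naturally $\Hom(Q\otimes_FP,M[i])\cong\Hom_F(Q,H^i)$. So \eqref{eq:cone} yields exact sequences
$$0\to\Ext^1_F(L,H^{i-1})\to\Hom(P',M[i])\to\Hom_F(L,H^i)\to0.$$
Thus $M\in(P')^{\perp_{>0}}$ if and only if $H^0\in L^\perp$ and $H^i\in L^\perp\cap L^o$ for all $i>0$. Now $L^\perp\cap L^o=0$, because $L^\perp=\Gen L$. Also $L^\perp\cap\Mod E=\Dcal_\Sigma$ by Proposition~\ref{prop:reduce}(1). So the condition says that $M\in\Ycal$ and $\Hom(P,M)\in\Dcal_\Sigma$. By Lemma~\ref{lem:matrix} this means $M\in\Ycal'$.

Next we show that $\Add P'\subseteq\Ycal'$. By Theorem~\ref{teo:MV} and the compactness of the objects in $\Ccal$, the class $\Ycal'$ is closed under coproducts and summands. So it suffices to treat $P'$. The first two terms of \eqref{eq:cone} lie in $\Add P\subseteq\Ycal$, hence $P'\in\Ycal$. Let $C\in\Ccal$. Since $C$ is compact, the natural map
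$$Q\otimes_F\Hom(C,P[i])\to\Hom(C,(Q\otimes_FP)[i])$$
is bijective for every projective $F$-module $Q$. Using \eqref{eq:cone} and $\Hom(C,P[2])=0$, we obtain
$$\Hom(C,P'[1])\cong L\otimes_F\Hom(C,P[1]).$$
Lemma~\ref{lem:matrix} for $M=P$ identifies the left $E$-module $\Hom(C,P[1])$ with the cokernel of $\cdot\,\alpha_C\colon E^r\to E^s$. Therefore $\Hom(C,P'[1])$ is the cokernel of
$$\cdot\,\alpha_C\colon(L\otimes_FE)^r\to(L\otimes_FE)^s.$$
This map is surjective, because $L\otimes_FE\in\Dcal_\Sigma$ by Proposition~\ref{prop:reduce}(1). Hence $P'\in\Ycal'$.

Finally, the sequence $0\to F\to S\to S/F\to0$ gives a triangle
$$P\to S\Lotimes_FP\to(S/F)\Lotimes_FP\to P[1].$$
So $P$, and with it $R$, lies in $\thick P'$. Taking coproducts, we see that $R^{(J)}\in\thick((P')^{(J)})$ for every set $J$. Thus $P'$ is a good silting complex.
\end{proof}

\begin{TEO}\label{teo:higher}
Let $P$ be a silting complex concentrated in degrees $-n,\dots,0$. There are good silting complexes $P_0=R,P_1,\dots,P_n$ such that $P_n$ is equivalent to $P$ and
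$$P_j=(S_j\oplus S_j/F_j)\Lotimes_{F_j}P_{j-1}\qquad(1\le j\le n).$$
Here $E_j=\End_{\D(R)}(P_{j-1})=F_j/I_j$ is a unimodular presentation, which may be chosen arbitrarily once $P_{j-1}$ is constructed, and $F_j\to S_j$ is an injective universal localization such that $S_j\oplus S_j/F_j$ is a $1$-tilting $F_j$-module.

Suppose that $P$ is a projective resolution of an $n$-tilting module $T$. Then $P_j$ is a projective resolution of a $j$-tilting module $T^{(j)}$, and $T$ is equivalent to
$$T^{(n)}=(S_n\oplus S_n/F_n)\otimes_{F_n}\cdots\otimes_{F_2}(S_1\oplus S_1/F_1)\otimes_{F_1}R.$$
Moreover, $T^{(j)}=K_j\otimes_{E_j}T^{(j-1)}$, where $K_j=(S_j\oplus S_j/F_j)\otimes_{F_j}E_j$ is a $1$-tilting module over $E_j=\End_R(T^{(j-1)})$.
\end{TEO}

\begin{proof}
By Theorem~\ref{teo:MV} we have $P^{\perp_{>0}}=\Ccal^{\perp_{>0}}$ for a set $\Ccal$ of compact objects. For $0\le j\le n$ put
$$\Ycal_j=\{M\in\D^{\le0}\mid\Hom(C,M[i])=0\text{ for all }C\in\Ccal\text{ and }i>n-j\}.$$
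By \eqref{eq:intermediate}, $\Ycal_0=\D^{\le0}=R^{\perp_{>0}}$ and $\Ycal_n=P^{\perp_{>0}}$.

Suppose that $P_{j-1}$ is a good silting complex in degrees $-j+1,\dots,0$ with $P_{j-1}^{\perp_{>0}}=\Ycal_{j-1}$. For $C\in\Ccal$ we have
$$\Hom(C[j-n],M[i])\cong\Hom(C,M[i+n-j]).$$
This vanishes for $M\in\Ycal_{j-1}$ and $i\ge2$. Its vanishing for $i=1$ and all $C\in\Ccal$ is exactly the condition that cuts $\Ycal_j$ out of $\Ycal_{j-1}$. So Proposition~\ref{prop:step} applies to $P_{j-1}$, the set $\Ccal[j-n]$, and any unimodular presentation of $E_j$. It provides a set $\Sigma_j$ of matrices over $E_j$, the localization $S_j=S(\Sigma_j)$, and a good silting complex $P_j$ in degrees $-j,\dots,0$ with $P_j^{\perp_{>0}}=\Ycal_j$. The first part follows by induction.

Now let $P$ resolve a tilting module $T$, and let $W$ be an injective cogenerator of $\Mod R$. Then $W\in\Ycal_n\subseteq\Ycal_j$, so
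$$\Hom_R(H^{-i}(P_j),W)\cong\Hom(P_j,W[i])=0\qquad(i>0).$$
Hence $P_j$ is a projective resolution of $T^{(j)}=H^0(P_j)$, which is thus a $j$-tilting module. Right exactness of the tensor product gives
$$T^{(j)}=(S_j\oplus S_j/F_j)\otimes_{F_j}T^{(j-1)}=K_j\otimes_{E_j}T^{(j-1)}.$$
The tilting classes of $T^{(n)}$ and $T$ both equal $\Ycal_n\cap\Mod R$.

It remains to see that $K_j$ is $1$-tilting. View $\alpha\in\Sigma_j$ as a map between finite direct sums of copies of $T^{(j-1)}$. Since $W\in\Ycal_j$, Lemma~\ref{lem:matrix} shows that $\Hom_R(\alpha,W)$ is surjective. So $\alpha$ is a monomorphism. Applying $\Hom_R(T^{(j-1)},-)$, we find that $\alpha$ is injective as a matrix over $E_j$. Now use Proposition~\ref{prop:reduce}(3).
\end{proof}

\begin{REM}
The number of steps in Theorem~\ref{teo:higher} cannot be lowered. After $j$ steps one has a complex of projective modules in degrees $-j,\dots,0$, and equivalent tilting modules have the same projective dimension. So a tilting module of projective dimension $n$ needs $n$ steps.
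\end{REM}

\begin{thebibliography}{99}

\bibitem{AA} L.~Angeleri H\"ugel, M.~Archetti, \emph{Tilting modules and universal localization}, Forum Math. \textbf{24} (2012), 709--731. Numbering as in arXiv:0908.1985.

\bibitem{AMV1} L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria, \emph{Silting modules}, Int. Math. Res. Not. IMRN (2016), 1251--1284.

\bibitem{AMV2} L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria, \emph{Silting modules and ring epimorphisms}, Adv. Math. \textbf{303} (2016), 1044--1076.

\bibitem{AMV3} L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria, \emph{Partial silting objects and smashing subcategories}, Math. Z. \textbf{296} (2020), 887--900.

\bibitem{AS} L.~Angeleri H\"ugel, J.~S\'anchez, \emph{Tilting modules arising from ring epimorphisms}, Algebr. Represent. Theory \textbf{14} (2011), 217--246.

\bibitem{BH} S.~Bazzoni, D.~Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.

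\bibitem{BS} S.~Bazzoni, J.~\v S\v tov\'\i\v cek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3771--3781.

\bibitem{Be} G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{Br} S.~Breaz, \emph{The ascent-descent property for $2$-term silting complexes}, Publ. Mat. \textbf{64} (2020), 543--562.

\bibitem{C} P.~M.~Cohn, \emph{Free rings and their relations}, 2nd ed., Academic Press, London, 1985.

\bibitem{FMT} L.~Fiorot, F.~Mattiello, A.~Tonolo, \emph{A classification theorem for $t$-structures}, J. Algebra \textbf{465} (2016), 214--258.

\bibitem{FS} L.~Fuchs, L.~Salce, \emph{Modules over non-Noetherian domains}, Math. Surveys Monogr. 84, Amer. Math. Soc., Providence, 2001.

\bibitem{GL} W.~Geigle, H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

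\bibitem{GT} R.~G\"obel, J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, de Gruyter, Berlin, 2006.

\bibitem{H} M.~Hrbek, \emph{One-tilting classes and modules over commutative rings}, J. Algebra \textbf{462} (2016), 1--22.

\bibitem{IY} O.~Iyama, D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem{MS} F.~Marks, J.~\v S\v tov\'\i\v cek, \emph{Universal localizations via silting}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019), 511--532.

\bibitem{MV} F.~Marks, J.~Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra \textbf{501} (2018), 526--544.

\bibitem{Sc} A.~H.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge Univ. Press, 1985.

\bibitem{Sc2} A.~H.~Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

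\bibitem{W} J.~Wei, \emph{Semi-tilting complexes}, Israel J. Math. \textbf{194} (2013), 871--893.

\end{thebibliography}

\end{document}
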